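\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
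\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp limiting absorption principles for a bi-periodic layer]
{Sharp limiting absorption principles for acoustic and electromagnetic scattering of plane waves by a bi-periodic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a bi-periodic layer supports modes, the Rayleigh expansion does not determine the field generated by an incident plane wave. Hu, Kirsch and Zhong selected a solution by the Limiting Absorption Principle (LAP), $k+i\epsilon\to k$, under two hypotheses: no diffraction order is grazing, and the refractive index satisfies $q\geq\sin^2\theta_1$, where $\theta_1$ is the angle of incidence. For both the Helmholtz equation and the Maxwell system we remove the first hypothesis and prove that the second is optimal. With grazing orders the field is analytic in $\sqrt\epsilon$, and its limit obeys a new orthogonality condition. For every oblique direction and every lower bound smaller than $\sin^2\theta_1$ we construct a layer in which the field grows at least like $1/\epsilon$. For a given layer and azimuth, however, the LAP can fail for only countably many angles. In the acoustic case we also show that the LAP holds for all $2\pi$-bi-periodic layers if, and only if, the quasi-momentum of the incident wave lies in $[-1,1]^2$.

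\vspace{.2in}
\noindent
Keywords: Limiting absorption principle, diffraction gratings, Rayleigh frequencies, bound states in the continuum, Helmholtz equation, Maxwell system.
\end{abstract}

\maketitle

\section{Introduction}

The diffraction of a plane wave by a lossless periodic layer always has a solution with an outgoing Rayleigh expansion, but this solution need not be unique \cite{BBS}. Uniqueness can be destroyed by guided modes, which decay away from the layer. At a cut-off (or Rayleigh) frequency, where some diffraction order travels parallel to the layer, it can also be destroyed by modes that do not decay. The latter exist even in a homogeneous space.

The Limiting Absorption Principle (LAP) is the usual way to choose among these solutions. For open periodic waveguides in two dimensions it was developed in \cite{KL,K,HK}. The work closest to ours is that of Hu, Kirsch and Zhong \cite[Theorems 2.12 and 3.8]{HKZ}, who treat acoustic and electromagnetic plane waves incident on a bi-periodic layer. They keep the incident direction fixed, replace $k$ by $k+i\epsilon$, and characterize the limit by an integral identity. They assume that no order is grazing and that $q\geq\sin^2\theta_1$; for the Maxwell system this bound is imposed on the product of the relative permittivity and permeability. The later extension to elastic gratings by Xiang and Hu \cite{XH} also excludes grazing orders. For electromagnetic gratings, solvability at Rayleigh frequencies was studied by Hu and Rathsfeld \cite{HR1,HR2}.

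In this paper we decide whether the two hypotheses of \cite{HKZ} are needed. The first is not. Theorems \ref{th:ac} and \ref{th:em} give the LAP at every wavenumber, with a convergence rate and with a characterization of the limit. They also give the LAP without the lower bound, for all angles $\theta_1$ outside a countable set and, in the acoustic case, for all quasi-momenta in $[-1,1]^2$. The second hypothesis is needed. Theorems \ref{th:sharp} and \ref{th:emsharp} show that $\sin^2\theta_1$ cannot be replaced by a smaller constant for any oblique direction, and that no point can be added to the square $[-1,1]^2$. In our examples the absorbing problem is uniquely solvable, but its solution is unbounded as $\epsilon\to0$.

The positive results refine the singular perturbation argument of \cite{K,HKZ} by using the variable $\sqrt\epsilon$ and two nested projections. This device is familiar from resolvent expansions at thresholds \cite{JN,RT}. Those expansions concern a fixed self-adjoint operator, whereas here the quasi-momentum becomes complex together with the wavenumber, and this is what allows the LAP to fail. The examples combine two known ideas: trapping a wave between resonant mirrors \cite{MBS}, and tuning finitely many parameters to suppress radiation \cite{N,YL}. We use them to produce a guided mode which keeps pace with the trace of the incident wave along the layer and is coupled to that wave. Field enhancement near guided modes was analysed in \cite{SV}.

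Section \ref{sec:ac} deals with the Helmholtz equation and Section \ref{sec:em} with the Maxwell system. Each proves the LAP first and its sharpness afterwards. The abstract perturbation lemma common to both is proved in the Appendix.

\section{Well-posedness for the acoustic scattering problem}\label{sec:ac}

\subsection{Problem formulation}

We write $x=(\tilde x,x_3)$. A refractive index is a real function $q\in L^\infty(\R^3)$ with a positive lower bound which is $2\pi$-periodic in $x_1$ and $x_2$ and equals $1$ for $|x_3|>h$, for some $h>0$. Put $Q_h=(0,2\pi)^2\times(-h,h)$ and $Q_\infty=(0,2\pi)^2\times\R$. All integrals with respect to $\tilde x$ are divided by $4\pi^2$, and the dot product is bilinear.

For $k>0$, $|\theta_1|<\pi/2$ and $\theta_2\in[0,2\pi)$ let
$$\tilde\theta=\sin\theta_1(\cos\theta_2,\sin\theta_2),\quad \hat\theta=(\tilde\theta,-\cos\theta_1),\quad\check\theta=(\tilde\theta,0),\quad\alpha=k\tilde\theta,\quad\hat\alpha=k\check\theta .$$
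For $n\in\Z^2$ let $\alpha_n=\alpha+n$ and $\beta_n=\sqrt{k^2-\alpha_n\cdot\alpha_n}$, with the branch cut on the negative imaginary axis. A function $u$ is $\alpha$-quasi-periodic if $e^{-i\alpha\cdot\tilde x}u$ is $2\pi$-periodic in $x_1,x_2$. We then write $u=\sum_nu_n(x_3)e^{i\alpha_n\cdot\tilde x}$.

Given $u^{in}=e^{ik\hat\theta\cdot x}$, the diffraction problem asks for an $\alpha$-quasi-periodic $u\in H^1_{\rm loc}(\R^3)$ with
\begin{equation}\label{eq:prob}
\Delta u+k^2qu=0,\qquad
u=\begin{cases}u^{in}+\sum_nu_n^+e^{i\alpha_n\cdot\tilde x+i\beta_n(x_3-h)},&x_3>h,\\[2pt]
\sum_nu_n^-e^{i\alpha_n\cdot\tilde x-i\beta_n(x_3+h)},&x_3<-h.\end{cases}
\end{equation}

\begin{definition}
(i) The order $n$ is propagating, grazing or evanescent if $|\alpha_n|<k$, $|\alpha_n|=k$ or $|\alpha_n|>k$, respectively. The set of grazing orders is denoted by $\cZ$.

(ii) A mode is a solution of \eqref{eq:prob} with $u^{in}=0$. It is guided if it belongs to $L^2(Q_\infty)$. The spaces of modes and of guided modes are denoted by $\cM$ and $\cM_0$.
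\end{definition}

The order $0$ is always propagating. Since $|\alpha|<k$, the weights
$$\gamma_n:=(k^2-\alpha\cdot\alpha_n)^{1/2},\qquad n\in\cZ,$$
are positive.

\subsection{Variational formulation}

As in \cite{HKZ}, we pass to the periodic function $v=e^{-i\alpha\cdot\tilde x}u$ and then replace $k$ by a complex number $\kappa$, keeping $\hat\theta$ fixed. Thus $\alpha_n(\kappa)=n+\kappa\tilde\theta$ and $\beta_n(\kappa)^2=\kappa^2-\alpha_n(\kappa)\cdot\alpha_n(\kappa)$. Let $X=H^1_\per(Q_h)$, and let $v_n^\pm$ be the Fourier coefficients of $v(\cdot,\pm h)$. The problem is equivalent to $L_\kappa v_\kappa=f_\kappa$ in $X$, where
\begin{align}
\langle L_\kappa v,\psi\rangle&=\int_{Q_h}\bigl[(\nabla+i\kappa\check\theta)v\cdot(\nabla-i\kappa\check\theta)\ov\psi-\kappa^2qv\ov\psi\bigr]dx-i\sum_{n,\pm}\beta_n(\kappa)v_n^\pm\ov{\psi_n^\pm},\label{eq:L}\\
\langle f_\kappa,\psi\rangle&=-2i\kappa\cos\theta_1\,e^{-i\kappa h\cos\theta_1}\,\ov{\psi_0^+};\nonumber
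\end{align}
see \cite[Section 2.2]{HKZ}. We say that \emph{the LAP holds} if $v_{k+i\epsilon}$ converges in $X$ as $\epsilon\to0+$. Lemma \ref{lem:inv} will show that $v_{k+i\epsilon}$ is well defined for small $\epsilon>0$.

For $n\notin\cZ$ the functions $\beta_n(\kappa)$ are holomorphic in a common disc around $k$, and their moduli are comparable to $1+|n|$ there. For $n\in\cZ$ we have
\begin{equation}\label{eq:beta}
\beta_n(k+\tau^2)=\tau\,\bigl(2\gamma_n^2/k+\tau^2\cos^2\theta_1\bigr)^{1/2}
\end{equation}
if $\tau$ is small and $0\leq\arg\tau\leq\pi/2$. Put $Bv=(v_n^\pm)_{n\in\cZ}$. Separating the grazing orders in \eqref{eq:L} gives
\begin{equation}\label{eq:split}
L_{k+\tau^2}=L(\tau):=A(\tau^2)-i\tau B^*\Gamma(\tau^2)B,\qquad\Gamma(0)=\sqrt{2/k}\,\operatorname{diag}(\gamma_n),
\end{equation}
where $A$ and $\Gamma$ are holomorphic near $0$. We set $\cN=\ker L_k$ and $\cN_0=\cN\cap\ker B$.

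\begin{lemma}\label{lem:basic}
The operator $L_k=A(0)$ is Fredholm of index zero, $\ker L_k^*=\cN$, and $f_\kappa\perp\cN$ for all $\kappa$. In particular, \eqref{eq:prob} is solvable. The spaces $\cN$ and $\cN_0$ correspond to $\cM$ and $\cM_0$.
\end{lemma}

\begin{proof}
The form \eqref{eq:L} is coercive up to a compact perturbation, and
$$\Im\langle L_kv,v\rangle=-\sum_{|\alpha_n|<k}\beta_n\bigl(|v_n^+|^2+|v_n^-|^2\bigr).$$
If $L_kv=0$ or $L_k^*v=0$, then all propagating coefficients of $v$ vanish, and so $L_kv=L_k^*v$. This proves the equality of the kernels and the orthogonality. A mode is therefore guided exactly when its grazing coefficients vanish.
\end{proof}

\begin{lemma}\label{lem:inv}
For every $q$, $\hat\theta$ and $k$, the operator $L(\tau)$ is invertible for all small $\tau\neq0$.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, $L(\tau)$ is invertible either for all small $\tau\neq0$ or for no small $\tau$. Real wavenumbers near $k$ correspond to $\arg\tau\in\{0,\pi/2\}$. Hence each alternative holds on an open set of $k\in(0,\infty)$, and it is enough to find one $k$ without nontrivial modes.

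For small $k$ we have $|\alpha_n|\geq1/2>k$ for all $n\neq0$. A mode $\phi$ is then guided, and $\phi_0$ is supported in $[-h,h]$. Thus $\|\phi\|\leq C\|\nabla\phi\|=Ck\|\sqrt q\,\phi\|$ in $L^2(Q_\infty)$, with $C$ independent of $k$. This forces $\phi=0$ if $k$ is small enough.
\end{proof}

\subsection{The limiting absorption argument}

The behavior of $v_{k+i\epsilon}$ is governed by the Hermitian form
\begin{equation}\label{eq:S}
S(u,\phi):=\int_{Q_\infty}\bigl(k^2qu+i\alpha\cdot\nabla_{\tilde x}u\bigr)\ov\phi\,dx .
\end{equation}
The integral converges if $u$ is a solution or a mode and $\phi\in\cM_0$, since $\phi$ decays exponentially.

\begin{lemma}\label{lem:der}
Let $u$ be a solution or a mode, let $\phi\in\cM_0$, and let $v,\psi\in X$ correspond to them. Regard $\alpha$ and $k$ as independent real parameters in $\langle L_kv,\psi\rangle$, with $v,\psi$ fixed. The derivative of this expression in the direction $(\dot\alpha,\dot k)$ is
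\begin{equation}\label{eq:der}
-2\int_{Q_\infty}\bigl(k\dot k\,qu+i\dot\alpha\cdot\nabla_{\tilde x}u\bigr)\ov\phi\,dx .
\end{equation}
In particular, $\langle A'(0)v,\psi\rangle=-\frac2kS(u,\phi)$.
\end{lemma}

\begin{proof}
The volume term of \eqref{eq:L} contributes the part of \eqref{eq:der} over $Q_h$. In the series only evanescent orders occur. For these, the derivative of $-i\beta_n=|\beta_n|$ is
$$\frac{\dot\alpha\cdot\alpha_n-k\dot k}{|\beta_n|}=-2(k\dot k-\dot\alpha\cdot\alpha_n)\int_0^\infty e^{-2|\beta_n|z}dz ,$$
which gives the part over $Q_\infty\setminus Q_h$. For the last assertion take $(\dot\alpha,\dot k)=(\tilde\theta,1)$.
\end{proof}

The first case of the next lemma is the argument of \cite[Lemma 2.10]{HKZ}.

\begin{lemma}\label{lem:pos}
If $q\geq\sin^2\theta_1$, or if $\alpha\in[-1,1]^2$, then $S$ is positive definite on $\cM_0$.
\end{lemma}

\begin{proof}
A guided mode satisfies $\int|\nabla\phi|^2=k^2\int q|\phi|^2$. This yields two expressions for $S$:
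\begin{align*}
S(\phi,\phi)&=\frac12\int_{Q_\infty}\bigl[|\nabla\phi-i\hat\alpha\phi|^2+k^2(q-\sin^2\theta_1)|\phi|^2\bigr]dx\\
&=\sum_n\int_\R\bigl[|\phi_n'|^2+n\cdot(n+\alpha)|\phi_n|^2\bigr]dx_3 .
\end{align*}
If $\alpha\in[-1,1]^2$, then $|n\cdot\alpha|\leq|n_1|+|n_2|\leq|n|^2$. So in both cases $S(\phi,\phi)\geq\frac12\|\partial_3\phi\|^2$, which is positive for $\phi\neq0$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $q$ and $\theta_2$ there is an at most countable set $\Theta(q,\theta_2)$ with the following property. If $\theta_1\notin\Theta(q,\theta_2)$, then $S(\phi,\phi)\neq0$ for all $k>0$ and all $\phi\in\cM_0\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use the parameter $\lambda=(s,k)$, where $s=\sin\theta_1$. For a finite set $F\subset\Z^2$ let $O_F$ be the open set of those $\lambda$ for which all $n\notin F$ are evanescent. For $\lambda\in O_F$ define $T_\lambda$ by \eqref{eq:L} with $\kappa=k$, omitting the terms $n\in F$ from the series. This is a real-analytic family of self-adjoint Fredholm operators. Every solution of
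\begin{equation}\label{eq:F}
T_\lambda v=0,\qquad v_n^\pm=0\quad(n\in F)
\end{equation}
extends to a guided mode $\phi$, and every guided mode arises in this way for some $F$. By Lemma \ref{lem:der},
\begin{equation}\label{eq:two}
\langle\partial_kT_\lambda v,v\rangle=-\frac2kS(\phi,\phi),\qquad
\langle(k\partial_k-s\partial_s)T_\lambda v,v\rangle=-2k^2\int_{Q_\infty}q|\phi|^2dx .
\end{equation}

Fix $\lambda_0\in O_F$ and let $\Pi$ be the orthogonal projection onto the finite-dimensional space $\ker T_{\lambda_0}$. In a neighborhood of $\lambda_0$ the operator $T_\lambda+\Pi$ is invertible, and every element of $\ker T_\lambda$ has the form $v=(T_\lambda+\Pi)^{-1}c$ with $c\in\ker T_{\lambda_0}$. The pairs $(\lambda,c)$ with $\|c\|=1$ for which this $v$ satisfies \eqref{eq:F} and $\langle\partial_kT_\lambda v,v\rangle=0$ form a real-analytic set. Such a set is a countable union of connected analytic submanifolds \cite[Section 2]{BM}.

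Differentiate $T_\lambda v=0$ along a curve in one of these submanifolds and take the inner product with $v$. We obtain $\dot s\,\langle\partial_sT_\lambda v,v\rangle=0$. The second factor is nonzero by \eqref{eq:two}. Hence $s$ is constant on each submanifold. There are countably many sets $F$, and each $O_F$ is covered by countably many of the neighborhoods, so the lemma follows.
\end{proof}

\subsection{Uniqueness and existence results}

\begin{theorem}\label{th:ac}
Let $k>0$ be arbitrary, grazing orders being allowed. Suppose that $S$ is non-degenerate on $\cM_0$. This is true in each of the following cases:
$$\text{\rm(a) } q\geq\sin^2\theta_1;\qquad\text{\rm(b) }k\tilde\theta\in[-1,1]^2;\qquad\text{\rm(c) }\theta_1\notin\Theta(q,\theta_2).$$
Then \eqref{eq:prob} has exactly one solution $u$ which satisfies
\begin{align}
\sum_{n\in\cZ}\gamma_n\bigl(u_n^+\ov{\phi_n^+}+u_n^-\ov{\phi_n^-}\bigr)&=0\quad\text{for all }\phi\in\cM,\label{eq:c1}\\
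S(u,\phi)&=0\quad\text{for all }\phi\in\cM_0.\label{eq:c2}
\end{align}
For small $\epsilon$ the function $v_{k+i\epsilon}$ is given by a convergent power series in $\sqrt\epsilon$, and
$$\|v_{k+i\epsilon}-e^{-i\alpha\cdot\tilde x}u\|_X=O(\sqrt\epsilon).$$
If $\cZ=\emptyset$, the error is $O(\epsilon)$.
\end{theorem}

\begin{proof}
Non-degeneracy in the three cases follows from Lemmas \ref{lem:pos} and \ref{lem:count}. By Lemmas \ref{lem:basic} and \ref{lem:der}, we may apply Lemma \ref{lem:abs} (i) to \eqref{eq:split} with $f(\delta)=f_{k+\delta}$. The system \eqref{eq:limit} becomes \eqref{eq:prob}, \eqref{eq:c1}, \eqref{eq:c2}. Now put $\tau=e^{i\pi/4}\sqrt\epsilon$. If $\cZ=\emptyset$, the solution is an even function of $\tau$.
\end{proof}

\begin{remark}
(i) For $\cZ=\emptyset$, condition \eqref{eq:c1} is void and \eqref{eq:c2} is the constraint of \cite{HKZ}. In general \eqref{eq:c1} cannot be omitted. For $q\equiv1$ we have $\cM_0=\{0\}$, while $\cM$ is spanned by the functions $e^{i\alpha_n\cdot\tilde x}$, $n\in\cZ$. Here it is \eqref{eq:c1} that selects $u=u^{in}$.

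(ii) Differentiating $L(\tau)v(\tau)=f_{k+\tau^2}$ gives $A(0)v'(0)=iB^*\Gamma(0)Bv(0)$. So the error is of exact order $\sqrt\epsilon$ whenever $u$ has a nonzero grazing coefficient.
\end{remark}

\subsection{Sharpness of the assumptions}\label{sec:sharp}

Suppose that $d\in\Z^2$ and $q_*>0$ satisfy
\begin{equation}\label{eq:H}
|d|^2<\alpha\cdot d,\qquad k^2q_*<|\alpha|^2-\alpha\cdot d .
\end{equation}
We shall construct an index $q\geq q_*$ for which the LAP fails. A wave with horizontal wave vector $\alpha-d$ in a thick layer of low index contributes negatively to $S$. We trap such a wave below a thin, weakly modulated slab, and adjust its amplitude until the total value of $S$ is zero. A second trapped wave, with horizontal wave vector $\alpha$, provides the coupling to the incident field.

Our index depends only on $d\cdot\tilde x$ and $|x_3|$. Let $X_d\subset X$ consist of the functions that are odd in $x_3$ and contain only orders in $\Z d$. The orthogonal projection onto $X_d$ commutes with $L_\kappa$, so it suffices to prove blow-up for the projected equation. Up to a factor $1/2$ in the incident wave, this is the diffraction problem in $x_3>0$ with a Dirichlet condition at $x_3=0$. Lemmas \ref{lem:basic} and \ref{lem:der} apply to it. During the construction, solutions, modes and $S$ refer to this half-space problem, and we renumber the orders by $n\in\Z$:
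$$\alpha_n=\alpha+nd,\qquad r_n=|\alpha_n|,\qquad a=\alpha\cdot d/|d|^2>1,\qquad b=\alpha-ad .$$
Then $b\perp d$ and $r_n^2=(a+n)^2|d|^2+|b|^2$.

By \eqref{eq:H} we can choose $q_c\geq q_*$ with
\begin{equation}\label{eq:qc}
r_{-1}^2<k^2q_c<\alpha\cdot\alpha_{-1}<r_0^2<k^2 .
\end{equation}
Fix an integer $N>0$ with $r_N^2\geq2k^2$, and put
$$\sigma=(r_N^2-k^2)^{1/2},\quad\ell=\frac\pi{4\sigma},\quad p_1=1+\frac{2\sigma^2}{k^2},\quad I=(-2\ell,2\ell),\quad z_0=-2\ell .$$
Let $M\geq1$ be a constant to be fixed below and let $R$ be large. We set $H=(M+1)R$, $h=H+3\ell$ and $z=x_3-H$. The layered background is
$$p(z)=q_c\ \text{ on }(-H,-R),\qquad p(z)=p_1\ \text{ on }(-\ell,\ell),\qquad p(z)=1\ \text{ elsewhere}.$$
Let $p_\infty\geq p$ be the profile on $\R$ that equals $p_1$ on $(-\ell,\ell)$ and $1$ elsewhere. The positive $C^1$ function
$$g(z)=\cos\sigma z\quad(|z|\leq\ell),\qquad g(z)=2^{-1/2}e^{-\sigma(|z|-\ell)}\quad(|z|\geq\ell)$$
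solves $-g''+(r_N^2-k^2p_\infty)g=0$. We put $\phi^0=g\,e^{i\alpha_N\cdot\tilde x}$ and note that
$$S_0:=\int_\R(k^2p_\infty-\alpha\cdot\alpha_N)g^2dz=\int_\R\bigl(g'^2+N(d\cdot\alpha_N)g^2\bigr)dz>0 .$$
The symbols $o(\cdot)$ and $O(\cdot)$ refer to $R\to\infty$.

For $J\in L^2(I)$, extended by zero, consider
\begin{equation}\label{eq:ode}
-w''+(r_n^2-k^2p)w=J\quad\text{on }(-H,\infty).
\end{equation}
Let $K_nJ$ be the solution that vanishes for $z>2\ell$. Its restriction to $I$ does not depend on $R$. Let $G_nJ$ be the solution that vanishes at $-H$ and is a multiple of $e^{i\beta_nz}$ for $z>2\ell$. Finally, let $w_n$ be a real solution for $J=0$ with $w_n(-H)=0$ and $w_n(z_0)^2+w_n'(z_0)^2=1$.

If $r_n\geq k$, then $w_n$ is a hyperbolic sine on $(-H,-R)$, so $w_n'/w_n>0$ at $-R$. Solving explicitly on $(-R,z_0)$ gives
\begin{equation}\label{eq:wn}
\frac{w_n'(z_0)}{w_n(z_0)}\to|\beta_n|\quad(r_n\geq k),\qquad
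\Bigl\|\frac{w_N}{w_N(z_0)}-\frac g{g(z_0)}\Bigr\|_{H^1(-H,z_0)}\to0 .
\end{equation}

\begin{lemma}\label{lem:G}
For large $R$ and all $n$ with $r_n\neq r_N$, the function $w=G_nJ$ exists, is unique, and satisfies
$$\|w'\|_{L^2(I)}+(1+r_n)\|w\|_{L^2(I)}\leq C\|J\|_{L^2(I)},$$
with $C$ independent of $n$ and $R$. If $r_n>r_N$, the norms on the left may be taken over $(-H,\infty)$.
\end{lemma}

\begin{proof}
For $w\in H_0^1(-H,\infty)$ the inequality $p\leq p_\infty$ gives
$$\int\bigl[|w'|^2+(r_N^2-k^2p)|w|^2\bigr]dz\geq\int g^2|(w/g)'|^2dz\geq0 .$$
The case $r_n>r_N$ thus follows from the Lax--Milgram lemma.

Finitely many $n$ remain. Let $e_n$ be the homogeneous solution equal to $e^{i\beta_nz}$ for $z>\ell$. On $I$ it does not depend on $R$. By variation of constants it suffices to bound the Wronskian of $w_n$ and $e_n$ away from zero. If $r_n<k$, then $\Im(e_n'\ov{e_n})=\beta_n>0$. So the Wronskian is nonzero for all real Cauchy data of length one at $z_0$, and compactness gives the bound.

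If $k\leq r_n<r_N$, the modulus of the Wronskian converges by \eqref{eq:wn}. If the limit were zero, there would be a nontrivial solution on $(-\ell,\ell)$ with $w'(\pm\ell)=\mp|\beta_n|w(\pm\ell)$. Its even or odd part would give
$$\omega\tan\omega\ell=|\beta_n|\quad\text{or}\quad-\omega\cot\omega\ell=|\beta_n|,\qquad\omega=(2\sigma^2-|\beta_n|^2)^{1/2}.$$
Both are impossible, because $\omega>\sigma>|\beta_n|$ and $\pi/4<\omega\ell<\pi/2$.
\end{proof}

After multiplication by a constant, the incident wave is $e^{i\alpha\cdot\tilde x-i\beta_0z}$. Let $U$ be the corresponding total field in the medium $p$. It is a multiple of $w_0e^{i\alpha\cdot\tilde x}$. The reflection coefficient has modulus one, so the size of the Cauchy data of $U$ at $z_0$ is bounded above and below, independently of $M$ and $R$. Let $W=w_{-1}e^{i\alpha_{-1}\cdot\tilde x}$.

We denote by $S_-$ the part of $S$ that comes from $z<z_0$. Our index will equal $p$ there, so
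$$S_-(u,\phi)=\sum_n\int_{-H}^{z_0}(k^2p-\alpha\cdot\alpha_n)u_n\ov{\phi_n}\,dz .$$
On $(-R,z_0)$ both $w_0$ and $w_{-1}$ are sinusoids with amplitudes bounded above and below. By \eqref{eq:qc}, on $(-H,-R)$ the same holds for $w_{-1}$, whose weight there is negative, while $w_0$ is a hyperbolic sine of bounded norm. For large $R$ we therefore have
\begin{equation}\label{eq:UW}
cR\leq S_-(U,U)\leq CR,\qquad-CMR\leq S_-(W,W)\leq(C-cM)R,
\end{equation}
where $c,C>0$ do not depend on $M$ and $R$. We now fix $M$ so large that, for large $R$,
\begin{equation}\label{eq:Lam}
\Lambda:=S_-(U,U)+S_-(W,W)\leq-2S_0R .
\end{equation}

Put $D=(0,2\pi)^2\times I$ and $\cC=\{n\neq N:r_n\leq r_N\}$. This finite set contains $0$, $-1$ and all other non-evanescent orders, and $n<N$ for all $n\in\cC$.

\begin{lemma}\label{lem:mode}
For large $R$ and $0\leq t\leq R^{-1/2}$ there is a real function $V$ of $d\cdot\tilde x$ and $z$, periodic and supported in $z\in\ov I$, such that $\|V\|_\infty=o(1)$ and the index $q=p+V/k^2$ has a guided mode
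\begin{equation}\label{eq:phi}
\phi=\phi^0+t\,\mathbf 1_{\{z<z_0\}}(U+W)+\rho .
\end{equation}
Here $\rho=o(1)$ in $H^1$ on each of the parts $z<z_0$ and $z>z_0$ of the cell, $\rho_n=0$ outside $I$ for $n\in\cC$, and $\rho_N=0$ for $z>2\ell$. The estimates are uniform in $t$, and $V\in L^\infty$ and $\phi\in H^1$ depend continuously on $t$.
\end{lemma}

\begin{proof}
Let $\cG$ act on the order $n$ by $K_n$ if $r_n\leq r_N$ and by $G_n$ otherwise. By Lemma \ref{lem:G}, $\cG:L^2(D)\to H^1(D)$ is bounded uniformly in $R$. For small $V$ the equation
$$\phi=\phi^0+\cG(V\phi)$$
is thus solved in $D$ by a Neumann series, and its right hand side extends $\phi$ to $z>-H$. This function solves $\Delta\phi+(k^2p+V)\phi=0$ and decays as $z\to\infty$. It remains to arrange the Dirichlet condition for the orders in $\cC\cup\{N\}$. Define
$$\Phi_R(V)=\Bigl(\bigl(\phi_n(z_0),\phi_n'(z_0)\bigr)_{n\in\cC},\ \Re\frac{\phi_N'(z_0)}{\phi_N(z_0)}-\sigma\Bigr)\in(\C^2)^{\cC}\times\R .$$
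Then $\Phi_R(0)=0$, and the first and second derivatives of $\Phi_R$ are bounded uniformly in $R$ on a fixed ball around $0$.

Write $V=\sum_jV_j(z)e^{ijd\cdot\tilde x}$. The components of $\Phi_R'(0)V$ are the Cauchy data of $K_n(V_{n-N}g)$ at $z_0$ for $n\in\cC$ and, by Green's formula, the number $g(z_0)^{-2}\int_IV_0g^2dz$. In particular, $\Phi_R'(0)$ does not depend on $R$. The map from $J\in L^\infty(I)$ to the Cauchy data of $K_nJ$ at $z_0$ is onto $\C^2$, and $g>0$ on $\ov I$. Since $n-N<0$ on $\cC$, the complex functions $V_{n-N}$ and the real function $V_0$ can be chosen independently, with $V_{-j}=\ov{V_j}$. So $\Phi_R'(0)$ is onto.

Restrict $\Phi_R$ to a fixed finite-dimensional real space on which this derivative is bijective. By the inverse function theorem it has a continuous local inverse on a ball independent of $R$, with $\|\Phi_R^{-1}(y)\|_\infty\leq C|y|$. We choose $V$ so that the orders in $\cC$ have the Cauchy data of $t(U+W)$ and the last component equals $w_N'(z_0)/w_N(z_0)-\sigma$. By \eqref{eq:wn}, $\|V\|_\infty=o(1)$.

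Now all orders $n\neq N$ vanish at $-H$, and so $\Im(\phi_n'\ov{\phi_n})=0$ for $z\leq z_0$. The flux $\sum_n\Im(\phi_n'\ov{\phi_n})$ is independent of $z$ because $V$ is real, and it vanishes at infinity. Hence $\phi_N'(z_0)/\phi_N(z_0)$ is real, and thus equal to $w_N'(z_0)/w_N(z_0)$. Consequently $\phi_N$ is a multiple of $w_N$ for $z<z_0$, and $\phi$ is a guided mode. The properties of $\rho$ follow from the construction, Lemma \ref{lem:G} and \eqref{eq:wn}.
\end{proof}

\begin{lemma}\label{lem:blow}
Under \eqref{eq:H} there are an index $q\geq q_*$ and $c>0$ such that $\|v_{k+i\epsilon}\|_X\geq c/\epsilon$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
We use the index of Lemma \ref{lem:mode}. It satisfies $q\geq q_*$ for large $R$, because $q_*<1$.

\emph{Step 1: all modes and solutions.} If $2a\notin\Z$, then $r_n=r_N$ only for $n=N$. If $2a\in\Z$, put $n^*=-n-2a$, so that $r_{n^*}=r_n$. In this case $\phi^*=e^{2ib\cdot\tilde x}\ov\phi$ is a second guided mode, with $\phi^*_{n^*}=\ov{\phi_n}$. All terms containing $\phi^*$ below are to be omitted if $2a\notin\Z$.

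Let $u$ be a mode or a solution. After subtracting multiples of $\phi$ and $\phi^*$, we may assume that $u_n=0$ for $z>2\ell$ whenever $r_n=r_N$. Let $\cG_1$ act by $K_n$ on these orders and by $G_n$ on all others. It is bounded on $L^2(D)$ uniformly in $R$. If $u$ is a mode, then $u=\cG_1(Vu)$, and so $u=0$. Hence
$$\cM=\cM_0=\operatorname{span}\{\phi,\phi^*\}.$$
If $u$ is a solution, then $u=U+\cG_1(Vu)$, and therefore $\|Vu\|_{L^2(D)}=o(1)$. It follows that $u-U=o(1)$ in $H^1(D)$, and that $(u-U)_n=o(1)\,w_n$ on $(-H,z_0)$ for $r_n\leq r_N$. By Lemma \ref{lem:G} and \eqref{eq:wn}, the part of $u$ with $r_n\geq r_N$ is $o(1)$ in $H^1$ on the whole cell. Outside $D$, the function $\phi^0+\rho$ contains only such orders. Inserting \eqref{eq:phi}, and using $w_{n^*}=\pm w_n$, we get
\begin{equation}\label{eq:coup}
S(u,\phi)=t\bigl(S_-(U,U)+o(R)\bigr)+O(1),\qquad S(u,\phi^*)=t\,o(R)+O(1).
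\end{equation}

\emph{Step 2: the choice of $t$.} Different orders are orthogonal for $S_-$. Thus \eqref{eq:phi} gives
$$S(\phi,\phi)=S_0+t^2\Lambda+o(1).$$
Suppose that $2a\in\Z$. As $a>1$, the orders $0^*$, $(-1)^*$, $N^*$ belong to $\cC\setminus\{0,-1\}$, and so $S(\phi,\phi^*)=o(1)$. Moreover, $\alpha\cdot\alpha_{N^*}<\alpha\cdot\alpha_N$, and $\alpha\cdot\alpha_{n^*}<|b|^2<k^2p$ for $n=0,-1$. Hence $S(\phi^*,\phi^*)\geq S_0+o(1)$. The guided mode
$$\psi=\phi-\frac{S(\phi,\phi^*)}{S(\phi^*,\phi^*)}\,\phi^*$$
therefore satisfies $S(\psi,\phi^*)=0$ and $S(\psi,\psi)=S_0+t^2\Lambda+o(1)$. If $2a\notin\Z$, we take $\psi=\phi$.

By \eqref{eq:Lam}, the continuous real function $t\mapsto S(\psi,\psi)$ changes sign on $[0,R^{-1/2}]$. Let $t$ be a zero. Then $S(\cdot,\psi)$ vanishes on $\cM$. Since $\Lambda=O(R)$, we also have $t\geq cR^{-1/2}$. From \eqref{eq:UW} and \eqref{eq:coup} we obtain $|S(u,\psi)|\geq c\sqrt R$ for large $R$, with a new constant $c>0$.

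Fix such an $R$. Any two solutions differ by a mode, so $S(u,\psi)\neq0$ for \emph{every} solution $u$. By Lemma \ref{lem:der}, Lemma \ref{lem:abs} (ii) applies in $X_d$ and proves the assertion.
\end{proof}

\begin{theorem}\label{th:sharp}
\begin{itemize}
\item[(i)] Fix $\hat\theta$ and $q_*\in(0,1]$. The LAP holds for all $k>0$ and all indices $q\geq q_*$ if, and only if, $q_*\geq\sin^2\theta_1$. If $q_*<\sin^2\theta_1$, a counterexample exists for every sufficiently large $k$.
\item[(ii)] Fix $\hat\theta$ and $k>0$. The LAP holds for all indices $q$ if, and only if, $k\tilde\theta\in[-1,1]^2$.
\end{itemize}
In the counterexamples, $\|v_{k+i\epsilon}\|_X\geq c/\epsilon$ for small $\epsilon>0$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{th:ac}. For necessity choose $d\in\{(\pm1,0),(0,\pm1)\}$ with $\alpha\cdot d=|\alpha|_\infty$. Then \eqref{eq:H} reads
\begin{equation}\label{eq:gap}
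k|\tilde\theta|_\infty>1,\qquad q_*<\sin^2\theta_1-|\tilde\theta|_\infty/k .
\end{equation}
In (i) both inequalities hold for large $k$. In (ii) the first is assumed, and it implies the second for small $q_*>0$. Now apply Lemma \ref{lem:blow}.
\end{proof}

\begin{remark}
In these examples no solution of \eqref{eq:prob} satisfies \eqref{eq:c2}. For a single wavenumber with $k|\tilde\theta|_\infty>1$, Theorem \ref{th:ac} and \eqref{eq:gap} place the best lower bound on $q$ between $\sin^2\theta_1-|\tilde\theta|_\infty/k$ and $\sin^2\theta_1$. We do not determine its exact value.
\end{remark}

\section{Well-posedness for the electromagnetic scattering problem}\label{sec:em}

\subsection{Problem formulation}

As in \cite{HKZ}, the layer now rests on a perfect conductor. Let $Q_h=(0,2\pi)^2\times(0,h)$, $Q_\infty=(0,2\pi)^2\times(0,\infty)$ and $\bnu=(0,0,1)$. We denote the relative permittivity by $q$ and the relative permeability by $\mu$. Both are real, bounded and periodic, have positive lower bounds, and equal $1$ for $x_3>h$. The orders are again indexed by $n\in\Z^2$.

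Let $\bE^{in}=\bp\,e^{ik\hat\theta\cdot x}$, where $\bp\neq0$ and $\bp\cdot\hat\theta=0$. We seek an $\alpha$-quasi-periodic field $\bE$, locally in $H(\curl)$, with
\begin{equation}\label{eq:max}
\begin{gathered}
\curl(\mu^{-1}\curl\bE)-k^2q\bE=0\quad(x_3>0),\qquad\bnu\times\bE=0\quad(x_3=0),\\
\bE=\bE^{in}+\sum_n\bE_n^+e^{i\alpha_n\cdot\tilde x+i\beta_n(x_3-h)}\quad(x_3>h),\qquad(\alpha_n,\beta_n)\cdot\bE_n^+=0 .
\end{gathered}
\end{equation}
The spaces $\cM$ and $\cM_0$ are defined as before, and \eqref{eq:S} is replaced by
$$S(\bE,\bphi)=\int_{Q_\infty}\Bigl\{k^2q\,\bE\cdot\ov\bphi+\frac i{2\mu}\bigl[\curl\bE\cdot(\hat\alpha\times\ov\bphi)-(\hat\alpha\times\bE)\cdot\curl\ov\bphi\bigr]\Bigr\}dx .$$

\subsection{Variational formulation}

For a grazing order the tangential trace does not determine the third component of $\bE_n^+$, and the Calder\'on map used in \cite{HKZ} does not exist. In the spirit of \cite{HR1,HR2}, we keep these components as unknowns. Let
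$$X=H_{\per,0}(\curl,Q_h)\times\C^{\cZ},$$
where the index $0$ indicates the boundary condition at $x_3=0$. For $v=(\bF,(F_n^{(3)})_{n\in\cZ})\in X$, let $\tilde F_n\in\C^2$ be the Fourier coefficients of the tangential trace of $\bF$ at $x_3=h$. For $n\in\cZ$ put $\bF_n^+=(\tilde F_n,F_n^{(3)})$, and let $Bv=(\bF_n^+)_{n\in\cZ}$. We use the same notation for a test element $\psi$. With $\alpha_n=\alpha_n(\kappa)$ and $\beta_n=\beta_n(\kappa)$, define
\begin{equation}\label{eq:Lem}
\begin{split}
\langle L_\kappa v,\psi\rangle={}&\int_{Q_h}\Bigl\{\mu^{-1}[(\nabla+i\kappa\check\theta)\times\bF]\cdot[(\nabla-i\kappa\check\theta)\times\ov\bpsi]-\kappa^2q\bF\cdot\ov\bpsi\Bigr\}dx\\
&-i\sum_{n\notin\cZ}\Bigl[\beta_n\tilde F_n\cdot\ov{\tilde\psi_n}+\beta_n^{-1}(\alpha_n\cdot\tilde F_n)(\alpha_n\cdot\ov{\tilde\psi_n})\Bigr]\\
&+i\sum_{n\in\cZ}\Bigl[F_n^{(3)}\alpha_n\cdot\ov{\tilde\psi_n}-(\alpha_n\cdot\tilde F_n)\ov{\psi_n^{(3)}}\Bigr]-i\sum_{n\in\cZ}\beta_n\bF_n^+\cdot\ov{\bpsi_n^+}.
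\end{split}
\end{equation}

To derive this form, note that an outgoing wave of order $n$ contributes
$$-i\bigl[\beta_n\tilde F_n-F_n^{(3)}\alpha_n\bigr]\cdot\ov{\tilde\psi_n}$$
to the boundary term in Green's formula. For $n\notin\cZ$ we eliminate $F_n^{(3)}$ by the divergence condition $\alpha_n\cdot\tilde F_n+\beta_nF_n^{(3)}=0$. For $n\in\cZ$ we add this condition, multiplied by $-i\ov{\psi_n^{(3)}}$. Conversely, varying $\psi_n^{(3)}$ recovers the divergence condition, and varying $\bpsi$ recovers the differential equation and the transmission condition at $x_3=h$.

Thus, for $\kappa$ near $k$, including $\kappa=k$, the periodic form of \eqref{eq:max} is equivalent to $L_\kappa v_\kappa=f_\kappa$. Since the incident wave has order $0$, the right hand side has the form $\langle f_\kappa,\psi\rangle=y(\kappa)\cdot\ov{\tilde\psi_0}$ with a holomorphic vector $y(\kappa)\in\C^2$. The LAP again means convergence of $v_{k+i\epsilon}$ in $X$.

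\begin{lemma}\label{lem:embasic}
The operators \eqref{eq:Lem} have the form \eqref{eq:split}, and Lemmas \ref{lem:basic} and \ref{lem:inv} hold for them.
\end{lemma}

\begin{proof}
Write $(y_1,y_2)^\perp=(-y_2,y_1)$. The bracket in the second line of \eqref{eq:Lem} equals
$$\beta_n^{-1}\bigl[\kappa^2\tilde F_n\cdot\ov{\tilde\psi_n}-(\alpha_n^\perp\cdot\tilde F_n)(\alpha_n^\perp\cdot\ov{\tilde\psi_n})\bigr].$$
The trace theorem states that $\sum_n(1+|n|)^{-1}(|\tilde F_n|^2+|n^\perp\cdot\tilde F_n|^2)\leq C\|\bF\|_{H(\curl)}^2$. Hence the series defines a bounded form which is holomorphic in $\kappa$ and in $\tilde\theta$. Together with \eqref{eq:beta}, this gives \eqref{eq:split}.

For the Fredholm property take $\kappa=k$ and $\bE=e^{i\alpha\cdot\tilde x}\bF$. Up to terms of finite rank, the form is $b_+-b_-$, where
\begin{align*}
b_+(\bE,\bE)&=\int_{Q_h}\mu^{-1}|\curl\bE|^2dx+\sum_{|\alpha_n|>k}|\beta_n|^{-1}|\alpha_n^\perp\cdot\tilde F_n|^2,\\
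b_-(\bE,\bE)&=k^2\int_{Q_h}q|\bE|^2dx+k^2\sum_{|\alpha_n|>k}|\beta_n|^{-1}|\tilde F_n|^2 .
\end{align*}
Let $Y_1$ be the space of gradients of quasi-periodic $H^1$ functions vanishing at $x_3=0$, and let $Y_2$ be its orthogonal complement. Fields in $Y_2$ are divergence free, with zero tangential trace at $x_3=0$ and zero normal trace at $x_3=h$. Reflection in these planes and Fourier expansion show that $Y_2$ embeds in $H^1$. Hence all blocks of $b_-$ that involve $Y_2$ are compact, and $b_+$ is coercive on $Y_2$ up to a compact term. On the other hand, $b_+$ vanishes if either argument lies in $Y_1$, and $b_-$ is coercive on $Y_1$. So $L_k$ is Fredholm of index zero. The rest of Lemma \ref{lem:basic} follows as before from
$$\Im\langle L_kv,v\rangle=-\sum_{|\alpha_n|<k}\bigl[\beta_n|\tilde F_n|^2+\beta_n^{-1}|\alpha_n\cdot\tilde F_n|^2\bigr].$$

For Lemma \ref{lem:inv} we have to exclude modes for small $k$. Such a mode $\bphi$ is guided, and $\bphi_0=0$ for $x_3>h$. Let $\chi(x_3)$ be a smooth, compactly supported function equal to $1$ on $[0,h]$. Define a quasi-periodic $\eta\in H^1(Q_\infty)$, vanishing at $x_3=0$, by
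$$\eta_n=-i|\alpha_n|^{-2}(\alpha_n,0)\cdot\bphi_n\quad(n\neq0),\qquad\eta_0=\chi\int_0^{x_3}\bnu\cdot\bphi_0\,dz .$$
Then $|\alpha_n|\,|(\bphi-\nabla\eta)_n|\leq|(\curl\bphi)_n|$ for $n\neq0$, and $\|(\bphi-\nabla\eta)_0\|_{L^2(0,h)}\leq h\|\curl\bphi\|$. The equation gives $\int q\bphi\cdot\nabla\ov\eta=0$ and $\int\mu^{-1}|\curl\bphi|^2=k^2\int q|\bphi|^2$. Since the order $0$ contributes nothing for $x_3>h$, we get
$$\int_{Q_\infty}q|\bphi|^2dx=\int_{Q_\infty}q\,\bphi\cdot\ov{(\bphi-\nabla\eta)}\,dx\leq C\|\bphi\|\,\|\curl\bphi\|\leq C'k\|\bphi\|^2 .$$
Thus $\bphi=0$ for small $k$.
\end{proof}

\subsection{The limiting absorption argument}

\begin{lemma}\label{lem:emS}
\begin{itemize}
\item[(i)] If $v$ corresponds to a solution or a mode $\bE$, and $\psi$ to a guided mode $\bphi$, then $\langle A'(0)v,\psi\rangle=-\frac2kS(\bE,\bphi)$.
\item[(ii)] Lemma \ref{lem:count} holds with an at most countable set $\Theta(q,\mu,\theta_2)$.
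\item[(iii)] If $q\mu\geq\sin^2\theta_1$, then $S$ is positive definite on $\cM_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Lemma 3.7]{HKZ}, with independent real parameters $\alpha,k$. Only evanescent orders occur in the sums in \eqref{eq:Lem}. By Green's formula, each of these terms is the integral over $x_3>h$ of the volume integrand, evaluated at the decaying extensions of $\tilde F_n$ and $\tilde\psi_n$. The derivatives of these extensions with respect to $(\alpha,k)$ have zero tangential trace at $x_3=h$. By Green's formula again, they do not contribute to the derivative of the integral. The analogue of \eqref{eq:der} is therefore
$$-\int_{Q_\infty}\Bigl\{2k\dot k\,q\bE\cdot\ov\bphi+\frac i\mu\bigl[\curl\bE\cdot((\dot\alpha,0)\times\ov\bphi)-((\dot\alpha,0)\times\bE)\cdot\curl\ov\bphi\bigr]\Bigr\}dx .$$
Taking $(\dot\alpha,\dot k)=(\tilde\theta,1)$ proves (i).

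(ii) Define $T_\lambda$ on $H_{\per,0}(\curl,Q_h)$ by the first two lines of \eqref{eq:Lem}, with the sum taken over $n\notin F$. By the proof of Lemma \ref{lem:embasic}, this is a real-analytic family of self-adjoint Fredholm operators. Its null vectors with $\tilde F_n=0$ for $n\in F$ describe the guided modes, and the formula above gives \eqref{eq:two}. The proof of Lemma \ref{lem:count} uses nothing else.

(iii) Let $\bphi\in\cM_0$ and $\bF=e^{-i\alpha\cdot\tilde x}\bphi$. From $\int\mu^{-1}|\curl\bphi|^2=k^2\int q|\bphi|^2$ we obtain
$$2S(\bphi,\bphi)=\int_{Q_\infty}\mu^{-1}\bigl[|\curl\bF|^2+|\hat\alpha\cdot\bF|^2+k^2(q\mu-\sin^2\theta_1)|\bF|^2\bigr]dx\geq0 .$$
Suppose that equality holds. Then $\curl\bF=0$, $\hat\alpha\cdot\bF=0$, and $\bF=0$ for $x_3>h$. Thus $\bF=\nabla\eta$ with a periodic $\eta$ that vanishes at $x_3=0$. Testing the equation for $\bphi$ with $\nabla(\chi\eta e^{i\alpha\cdot\tilde x})$, where $\chi$ is the cut-off function above, gives $\int q|\bF|^2=0$.
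\end{proof}

\begin{theorem}\label{th:em}
Let $k>0$ be arbitrary, grazing orders being allowed. Suppose that $S$ is non-degenerate on $\cM_0$. This is true if $q\mu\geq\sin^2\theta_1$, and also if $\theta_1\notin\Theta(q,\mu,\theta_2)$. Then \eqref{eq:max} has exactly one solution $\bE$ with
$$\sum_{n\in\cZ}\gamma_n\,\bE_n^+\cdot\ov{\bphi_n^+}=0\quad\text{for all }\bphi\in\cM,\qquad S(\bE,\bphi)=0\quad\text{for all }\bphi\in\cM_0 .$$
For small $\epsilon$ the solution $v_{k+i\epsilon}$ is given by a convergent power series in $\sqrt\epsilon$. It tends in $X$ to the element corresponding to $\bE$, with error $O(\sqrt\epsilon)$. If $\cZ=\emptyset$, the error is $O(\epsilon)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:embasic} and \ref{lem:emS} verify the hypotheses of Lemma \ref{lem:abs} (i). We conclude as in Theorem \ref{th:ac}.
\end{proof}

\subsection{Sharpness of the lower bound}

\begin{theorem}\label{th:emsharp}
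Let $\hat\theta$ and the polarization $\bp$ be given, and let $0<q_*<\sin^2\theta_1$. For every sufficiently large $k$ there are a layer with $\mu\equiv1$ and $q\geq q_*$, and a constant $c>0$, such that $\|v_{k+i\epsilon}\|_X\geq c/\epsilon$ for all small $\epsilon>0$.
\end{theorem}

\begin{proof}
We use the construction and notation of Section \ref{sec:sharp}. Now $X_d$ is the subspace of $X$ with orders in $\Z d$, and $H(\curl)$ takes the place of $H^1$.

\emph{Step 1: the choice of $d$ and $N$.} Take $d_0\in\Z^2$ not parallel to $\tilde\theta$ with $d_0\cdot\tilde\theta>0$. Put $a_0=\alpha\cdot d_0/|d_0|^2$ and $j=\lceil\sqrt{2a_0}\,\rceil$. Since $0<2a_0/j-2a_0/(j+1)<1$, one of the vectors $d=jd_0$ and $d=(j+1)d_0$ has $2a\notin\Z$. As $k\to\infty$ we have $a\to\infty$ and $\alpha\cdot d=O(k^{3/2})$. So \eqref{eq:H} holds for large $k$. Also $b\neq0$, so no two of the vectors $\alpha_n$ are parallel.

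We take $N$ so large that, in addition to $\sigma\geq k$,
\begin{equation}\label{eq:N}
p_1|\beta_n|>3\sigma\quad\text{whenever }r_n>k,\qquad\alpha_n\cdot\alpha_N\neq0\quad\text{for all }n .
\end{equation}
The first is possible because $p_1$ grows like $\sigma^2$. The second is possible because $\alpha_n\cdot\alpha_N=0$ means $a+n=-|b|^2/(|d|^2(a+N))$, and this nonzero number tends to $0$ as $N\to\infty$.

\emph{Step 2: the layered problem.} Let $\bt_n=(\alpha_n,0)/r_n$ and $\bs_n=\bnu\times\bt_n$. Write the coefficient of order $n$ of a field as $\xi\bt_n+w\bs_n+\zeta\bnu$, and put $m=\xi'-ir_n\zeta$. The coefficient of its curl is $-w'\bt_n+m\bs_n+ir_nw\bnu$. The equation $\curl\curl\bE-k^2p\bE=\bJ$ splits into the TE equation \eqref{eq:ode} for $w$, with source $\bJ\cdot\bs_n$, and the TM system
\begin{equation}\label{eq:TM}
m'=-k^2p\xi-\bJ\cdot\bt_n,\qquad\xi'=m+ir_n\zeta,\qquad k^2p\zeta=ir_nm-\bJ\cdot\bnu .
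\end{equation}
The boundary condition is $w(-H)=\xi(-H)=0$. The Cauchy data of an order are $(w,w',\xi,m)$, and its flux is $\Im(w'\ov w+m\ov\xi)$. We define $K_n$ and $G_n$ for \eqref{eq:TM} as for \eqref{eq:ode}.

We claim that for large $R$ the TM part of $G_n$ is bounded from $L^2$ to $H(\curl)$ on $I$, uniformly in $R$ and in \emph{all} $n$, and that for $r_n>k$ the bound holds on $(-H,\infty)$. The weak form of \eqref{eq:TM} for a decaying solution is
$$\int\bigl[p^{-1}(m'+\bJ\cdot\bt_n)\ov{\varphi'}+p^{-1}(r_n^2m+ir_n\bJ\cdot\bnu)\ov\varphi-k^2m\ov\varphi\bigr]dz=0,\qquad\varphi\in H^1(-H,\infty).$$
If $r_n^2\geq2k^2p_1$, this problem is coercive and gives $\|m'\|+r_n\|m\|\leq C\|\bJ\|$. Hence $\|\xi\|+\|\zeta\|\leq C\|\bJ\|$.

For the finitely many other $n$ we use the Wronskian argument of Lemma \ref{lem:G}. It is unchanged for $r_n<k$, since the homogeneous system for $(\xi,m)$ is real and the outgoing solution has nonzero flux. Let $r_n\geq k$. For the homogeneous solution with $\xi(-H)=0$, the function $m$ is a hyperbolic cosine on $(-H,-R)$, and so $m'(z_0)/m(z_0)\to|\beta_n|$. The limiting Wronskian can vanish only if
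$$\omega\tan\omega\ell=p_1|\beta_n|\quad\text{or}\quad-\omega\cot\omega\ell=p_1|\beta_n|,\qquad\omega^2=2\sigma^2-|\beta_n|^2 .$$
For real $\omega^2\leq2\sigma^2$ we have $-\omega\cot\omega\ell<0$ and $\omega\tan\omega\ell\leq\sqrt2\,\sigma\tan(\sqrt2\,\pi/4)<3\sigma$. For $\beta_n=0$ we have $\omega\tan\omega\ell>0$. By \eqref{eq:N}, neither equation holds. If $r_n>k$, the solution decays exponentially away from $I$ on both sides, uniformly in $R$. This proves the claim.

\emph{Step 3: the form $S$.} Put $\phi^0=g\bs_Ne^{i\alpha_N\cdot\tilde x}$ and $W=w_{-1}\bs_{-1}e^{i\alpha_{-1}\cdot\tilde x}$. Let $U$ be the total field in the medium $p$ for the incident wave $\bp\,e^{i\alpha\cdot\tilde x-i\beta_0z}$. For a TE field of order $n$ the integrand of $S$ is $(k^2p-\alpha\cdot\alpha_n)|w|^2$. So $S_0$ and $S_-(W,W)$ are unchanged.

Both polarizations are totally reflected, so the size of the Cauchy data of $U$ at $z_0$ is again bounded above and below. On $(-R,z_0)$ the field $U$ is a sum of two plane waves with amplitudes $\bp_\pm$, and on $(-H,-R)$ it has bounded norm. Thus
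$$S_-(U,U)=\beta_0^2\bigl(|\bp_+|^2+|\bp_-|^2\bigr)R+O(1).$$
Therefore \eqref{eq:UW} holds, and we fix $M$ by \eqref{eq:Lam}.

\emph{Step 4: the guided mode.} Let $\cG$ act by $K_n$ on the orders $n\in\cC$ and on the TE part of the order $N$, and by $G_n$ on everything else. Define $\Phi_R$ as in Lemma \ref{lem:mode}, using the four Cauchy data of each $n\in\cC$ and the TE part of the order $N$. Again $\Phi_R'(0)$ does not depend on $R$, and its last component is unchanged. To see that it is onto, we must show that the Cauchy data of $K_n(V_{n-N}g\bs_N)$ at $z_0$ fill $\C^4$ for each $n\in\cC$.

Suppose they do not. Green's formula then gives a nontrivial homogeneous solution of order $n$ that is orthogonal to all the sources $V_{n-N}g\bs_N$. This means that
$$(\bs_N\cdot\bt_n)\,\xi+(\bs_N\cdot\bs_n)\,w=0\quad\text{on }I .$$
Both coefficients are nonzero by Step 1. Hence $\xi$ is continuously differentiable, like $w$. But $\xi'=(1-r_n^2/(k^2p))m$, where $m$ is continuous and $p$ jumps at $\pm\ell$. So $m(\pm\ell)=0$. On $(-\ell,\ell)$ we have $m''+(k^2p_1-r_n^2)m=0$, with $k^2p_1-r_n^2\leq3\sigma^2<(\pi/2\ell)^2$. It follows that $m=0$, and then $\xi=\zeta=w=0$, a contradiction.

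We can thus choose $V$ as in Lemma \ref{lem:mode}. All components other than the TE part of the order $N$ then satisfy the boundary condition and carry no flux for $z\leq z_0$. Conservation of the total flux gives the boundary condition for the remaining component. We obtain a guided mode \eqref{eq:phi}. Its remainder has the properties stated there, except that only the TE part of $\rho_N$ need vanish for $z>2\ell$.

\emph{Step 5: conclusion.} Let $\cG_1$ act by $K_N$ on the TE part of the order $N$, and by $G_n$ on everything else. Since $2a\notin\Z$, it is uniformly bounded on $L^2(D)^3$ by Lemma \ref{lem:G} and Step 2. As in Lemma \ref{lem:blow}, it follows that $\cM=\cM_0=\C\phi$ and that one solution satisfies $u=U+\cG_1(Vu)$.

For $z<z_0$, the orders $0$ and $-1$ of $u-U$ are homogeneous solutions which satisfy the boundary condition and have Cauchy data $o(1)$ at $z_0$. Their $H(\curl)$ norms there are thus $o(\sqrt R)$. As before, $u-U=o(1)$ in $D$, and the part of $u$ with $r_n\geq r_N$ is $o(1)$ on the whole cell. Different orders are still orthogonal for $S_-$, so
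$$S(\phi,\phi)=S_0+t^2\Lambda+o(1),\qquad S(u,\phi)=t\bigl(S_-(U,U)+o(R)\bigr)+O(1).$$
For large $R$ the first expression has a zero $t\geq cR^{-1/2}$, and at this zero the second does not vanish. Hence $S(\bE,\phi)\neq0$ for every solution $\bE$. Lemma \ref{lem:emS} (i) and Lemma \ref{lem:abs} (ii), applied in $X_d$, finish the proof.
\end{proof}

\begin{remark}
Theorems \ref{th:em} and \ref{th:emsharp} give the exact analogue of Theorem \ref{th:sharp} (i), with $q\mu$ in place of $q$. We do not claim an electromagnetic analogue of the criterion $k\tilde\theta\in[-1,1]^2$.
\end{remark}

\section{Appendix}

\subsection{A singular perturbation result with two scales}

For $B=0$, part (i) below is the holomorphic version of the lemma from \cite{K} used in \cite{HKZ}.

\begin{lemma}\label{lem:abs}
Let $X$ be a Hilbert space and let $B:X\to\C^l$ be bounded, $l\geq0$. Let the bounded operators $A(\delta)$ on $X$, the matrices $\Gamma(\delta)\in\C^{l\times l}$ and the vectors $f(\delta)\in X$ be holomorphic near $\delta=0$. Assume that $\Gamma(0)$ is Hermitian and positive definite, that $A(0)$ is Fredholm with $\cN:=\ker A(0)=\ker A(0)^*$, and that $f(\delta)\perp\cN$ for all $\delta$. Put
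$$L(\tau)=A(\tau^2)-i\tau B^*\Gamma(\tau^2)B,\qquad\cN_0=\cN\cap\ker B .$$
\begin{itemize}
\item[(i)] Suppose that $\langle A'(0)\,\cdot,\cdot\rangle$ is non-degenerate on $\cN_0$. Then $L(\tau)$ is invertible for small $\tau\neq0$, and $v(\tau)=L(\tau)^{-1}f(\tau^2)$ extends holomorphically to $\tau=0$. The value $v(0)$ is the unique solution of
\begin{equation}\label{eq:limit}
A(0)v=f(0),\qquad B^*\Gamma(0)Bv\perp\cN,\qquad A'(0)v\perp\cN_0 .
\end{equation}
\item[(ii)] Suppose that $\cN=\cN_0$, and that some $\psi\in\cN$ satisfies $\langle A'(0)v,\psi\rangle\neq0$ for every solution $v$ of $A(0)v=f(0)$. Then there is $c>0$ such that, for small $\tau\neq0$, every solution of $L(\tau)v=f(\tau^2)$ satisfies $\|v\|\geq c|\tau|^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $P_0$, $P_1$, $P_2$ be the orthogonal projections onto $\cN_0$, $\cN\ominus\cN_0$ and $\cN^\perp$. We have $P_0A(0)=P_1A(0)=0$ and $P_0B^*=0$. Therefore
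$$T(\tau)=(\tau^{-2}P_0+\tau^{-1}P_1+P_2)L(\tau)$$
extends holomorphically to $\tau=0$, with
$$T(0)=P_0A'(0)-iP_1B^*\Gamma(0)B+A(0).$$
For $\tau\neq0$ the equations $L(\tau)v=f(\tau^2)$ and $T(\tau)v=f(\tau^2)$ are equivalent, because $P_2f=f$. The equation $T(0)v=f(0)$ is the system \eqref{eq:limit}.

It remains to show that $T(0)$ is invertible. It is a finite rank perturbation of $A(0)$, so it is Fredholm of index zero. Let $T(0)v=0$. Then $v\in\cN$ and $\langle\Gamma(0)Bv,Bv\rangle=0$, so $v\in\cN_0$. Since also $A'(0)v\perp\cN_0$, non-degeneracy gives $v=0$.

(ii) The solutions of $A(0)v=f(0)$ form a nonempty affine space with direction $\cN$. A complex affine function without zeros is constant, so $\langle A'(0)\phi,\psi\rangle=0$ for all $\phi\in\cN$.

If the assertion were false, there would be $\tau_j\to0$, $\tau_j\neq0$, and solutions $v_j$ with $\tau_j^2v_j\to0$. Write $v_j=\phi_j+w_j$ with $\phi_j\in\cN$ and $w_j\perp\cN$. Since $B\phi_j=0$, we have $L(\tau_j)\phi_j=(A(\tau_j^2)-A(0))\phi_j\to0$. Hence $L(\tau_j)w_j\to f(0)$. For small $\tau$ the operators $L(\tau)$ are uniformly bounded below on $\cN^\perp$. So $w_j$ converges to the solution $w\in\cN^\perp$ of $A(0)w=f(0)$. Finally, $B\psi=0$ and $A(0)^*\psi=0$ give
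$$0=\tau_j^{-2}\langle L(\tau_j)v_j,\psi\rangle=\langle A'(0)w_j,\psi\rangle+O(|\tau_j|^2\|v_j\|)\longrightarrow\langle A'(0)w,\psi\rangle\neq0 ,$$
which is a contradiction.
\end{proof}

\end{document}
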